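\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\MCM}{MCM}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lto}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the approximation theorem of Dugas and Leuschke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
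Over a hypersurface ring defined by $f+y^n$, Dugas and Leuschke constructed left and
right approximations of maximal Cohen-Macaulay modules by syzygies of modules killed
by $y^k$. We give a shorter proof of their theorem, in which no $\Ext$ module appears.
Each approximating module is a submodule $K+y^kF$ of a free module $F$, and each
required factorization is the restriction of a single map between free modules.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(S,\fm)$ is a regular local ring of dimension $d+1$, $f$ is a non-zero
element of $\fm$, and $n\geq2$. The $n$-fold branched cover of $R=S/(f)$ is
$R^\#=S[y]/(f+y^n)$. It is a local ring, finite and free over $S$, and its maximal
ideal $\fn$ contains $y$. We write $\Omega$ for first syzygies over $R^\#$, and
abbreviate ``maximal Cohen-Macaulay'' to MCM.

The background is the following decomposition. For $S$ a power series ring over a
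field it is due to Kn\"orrer~\cite{Kn} when $n=2$, and to
Herzog-Popescu~\cite[Theorem 2.6]{HP} for all $n$. The form given here
is~\cite[Proposition 2.5]{DL}.

\begin{theorem}\label{thm:KHP}
If $n$ is invertible in $S$, then $\Omega(N/y^{n-1}N)\cong N\oplus\Omega(N)$ for every
MCM $R^\#$-module $N$.
\end{theorem}

Dugas and Leuschke found what remains of this for other powers of $y$, with no
condition on the characteristic. For $1\leq k\leq n$ put
$A_k=S[y]/(f,y^k)=R^\#/(y^k)$ and
\[
\Sigma_k=\add\{\Omega(Y)\mid Y\text{ is a MCM $A_k$-module}\}.
\]
A map $P\to N$ with $P\in\Sigma_k$ is a \emph{right $\Sigma_k$-approximation} if every
map from an object of $\Sigma_k$ to $N$ factors through it. \emph{Left} approximations
are defined dually.

\begin{theoremA}[{Dugas-Leuschke \cite[Theorem A]{DL}}]
Let $1\leq k\leq n$. For each MCM $R^\#$-module $N$ there are exact sequences
\begin{gather}
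0\lto\Omega(N)\lto\Omega(N/y^kN)\lto N\lto0,\label{eq:right}\\
0\lto N\lto\Omega\bigl(\Omega(N)/y^k\Omega(N)\bigr)\lto\Omega(N)\lto0,\label{eq:left}
\end{gather}
such that the surjection in \eqref{eq:right} is a right $\Sigma_k$-approximation of
$N$ and the injection in \eqref{eq:left} is a left $\Sigma_k$-approximation of $N$.
Thus $\Sigma_k$ is functorially finite in $\MCM(R^\#)$.
\end{theoremA}

The proof in \cite{DL}, the only one we know, builds \eqref{eq:right} from a pullback
diagram and identifies its class in $\Ext^1$. Long exact sequences then turn the two
approximation properties into statements that $y^k$ kills certain $\Ext$ modules.
These are proved by three dimension shifts, which draw on the periodicity of
resolutions and on the vanishing of $\Ext$ from MCM modules into free ones.

All of these steps can be dropped if each syzygy is kept inside its free module. A
syzygy of an $A_k$-module is a module $M$ with
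\[
y^kG\subseteq M\subseteq G
\]
for some free $G$, and the middle terms above have the form $K+y^kF$ with $F$ free.
For the right approximation we lift one map to a map $G\to F$, and for the left we
extend one map to a map $F\to G$. In each case the new map carries the one submodule
into the other, and its restriction is the desired factorization. This is
Lemma~\ref{lem:main}. The only other ingredient, apart from counting depth, is a matrix
factorization of $N$.

The sequences we use are those of \cite[Lemma 2.1]{DL}, written on elements;
compare also \cite[Lemma 2.1]{Tak}. The inclusions $y^kG\subseteq M\subseteq G$ are a
concrete form of the known fact that multiplication by $y^k$ on $M$ factors through a
free module. Subcategories defined by that property are studied by
Esentepe-Takahashi~\cite{ET}, through Koszul objects in the singularity category, by
Mifune~\cite{Mif} for modules, and by Poulton~\cite{Pou} for lattices over group rings.
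Extending a map of syzygies to the ambient free modules is likewise a standard device;
see for instance \cite[Lemma 3.1]{Pou}. Our contribution is the observation that these
maps of free modules already prove Theorem~A.

Section~\ref{sec:approx} contains the whole proof. In Section~\ref{sec:split} we
recover Theorem~\ref{thm:KHP} from the same description, and in Section~\ref{sec:eg}
we compute an example.

\begin{notation*}
Modules are finitely generated, and the zero module counts as MCM. By $\Omega(X)$ we
mean the kernel of any surjection from a free module onto $X$. The choice does not
affect $\Sigma_k$, which contains $y^kR^\#\cong R^\#$. Minimal syzygies are discussed
in Remark~\ref{rem:min}. We use three standard facts about depth \cite[Chapter 1]{BH}.
Over a regular local ring, projective dimension plus depth equals the dimension of the
ring. Factoring out a non-zerodivisor in the maximal ideal lowers depth by one. A
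syzygy of an $R^\#$-module of depth at least $d$ is MCM; in particular
$\Sigma_k\subseteq\MCM(R^\#)$.
\end{notation*}

\section{Approximations inside free modules}\label{sec:approx}

The argument works over any commutative ring $Q$. Let $F$ be a free $Q$-module,
$\pi\colon F\to X$ a surjection with kernel $K$, and $z\in Q$ a non-zerodivisor on $X$.
Put
\[
P=K+zF=\pi^{-1}(zX),
\]
so that $P$ is a first syzygy of $X/zX$. Define $q\colon P\to X$ by $z\,q(p)=\pi(p)$.
Then $\ker q=K$, and $q(za)=\pi(a)$ for $a\in F$. So we have an exact sequence
\begin{equation}\label{eq:ses}
0\lto K\lto P\xrightarrow{\ q\ }X\lto0.
\end{equation}

\begin{lemma}\label{lem:main}
Let $G$ be a free $Q$-module and $M$ a submodule containing $zG$.
\begin{enumerate}[\quad\rm(i)]
\item Every homomorphism $\sigma\colon M\to X$ factors through $q$.
\item If every linear form on $K$ extends to $F$, then every homomorphism
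$\tau\colon K\to M$ extends to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $G$ is free, there is $h\colon G\to F$ with $\pi h(g)=\sigma(zg)$ for all
$g\in G$. For $m\in M$ this reads $\pi h(m)=z\sigma(m)$, which says that $h(m)\in P$
and $qh(m)=\sigma(m)$.

(ii) Extend $\tau\colon K\to M\subseteq G$, one coordinate at a time, to
$h\colon F\to G$. Then $h(P)=\tau(K)+zh(F)\subseteq M+zG=M$.
\end{proof}

The sequences to which we apply this come from Eisenbud's matrix
factorizations~\cite{Eis}. We include the usual argument for completeness.

\begin{lemma}[Eisenbud]\label{lem:mf}
For each MCM $R^\#$-module $N$ there are exact sequences
\[
0\lto\Omega(N)\lto F\lto N\lto0\qquad\text{and}\qquad
0\lto N\lto F\lto\Omega(N)\lto0
\]
with $F$ free, in each of which every linear form on the left-hand term extends to $F$.
\end{lemma}

\begin{proof}
Write $R^\#=T/(w)$, where $T=S[y]_{(\fm,y)}$ and $w=f+y^n$. Over the regular local ring
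$T$, the module $N$ is torsion of projective dimension at most one. So it has a minimal
resolution $0\to T^r\xrightarrow{\phi}T^r\to N\to0$. Since $wN=0$, there is a matrix
$\psi$ with $\phi\psi=wI$, whence also $\psi\phi=wI$.

If $\phi v=wu$ in $T^r$, then $\phi v=\phi\psi u$, so $v=\psi u$. Hence
$\ker\phi=\im\psi$ on $F=(R^\#)^r$. The same holds with $\phi$ and $\psi$ exchanged,
or transposed. The two sequences are now given by $\Omega(N)=\phi F\cong F/\psi F$
and $N=F/\phi F\cong\psi F$. If $\lambda$ is a linear form on $\psi F$, then
$(\lambda\psi)\phi=0$, so the transposed statement gives $\lambda\psi=\mu\psi$ for a
linear form $\mu$ on $F$. This $\mu$ extends $\lambda$. The case of $\phi F$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $Q=R^\#$ and $z=y^k$. Since $y^n=-f$ and $R^\#$ is $S$-free, $z$ is a
non-zerodivisor on $F$, hence on its submodules $N$ and $\Omega(N)$. Applied to the two
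sequences of Lemma~\ref{lem:mf}, the construction \eqref{eq:ses} yields
\eqref{eq:right} and \eqref{eq:left}. Their middle terms lie in $\Sigma_k$, because
$N$ and $\Omega(N)$ are MCM over $R^\#$ and so their reductions modulo $z$ are MCM over
$A_k$.

The factorization properties pass to finite direct sums and to summands, so it is
enough to test them on $M=\Omega(Y)$ with $Y$ an $A_k$-module. Then $Y\cong G/M$ for a
free module $G$, and $zG\subseteq M$ because $zY=0$. By Lemma~\ref{lem:main}(i),
\eqref{eq:right} is a right approximation of $N$. By Lemma~\ref{lem:main}(ii),
\eqref{eq:left} is a left approximation of $N$.
\end{proof}

Both parts of Lemma~\ref{lem:main} apply to both sequences. So each is at once a right
approximation of its right-hand term and a left approximation of its left-hand term.

\begin{remark}\label{rem:min}
The syzygies produced above are minimal whenever this is possible. We have
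$\phi F\subseteq\fn F$ by the choice of $\phi$, and $z\in\fn$, so $\Omega(N)=\phi F$ and
$\Omega(N/y^kN)=\phi F+zF$ are always minimal syzygies. If $N$ has no non-zero free
summand, then also $\psi F\subseteq\fn F$, since otherwise some coordinate would map
$N\cong\psi F$ onto $R^\#$. In that case the middle term $\psi F+zF$ of \eqref{eq:left}
is minimal too. A free summand of $N$ simply reappears in that middle term. This is
forced, as $N=R^\#$ shows, and \cite[Proposition 2.3]{DL} treats free modules in the
same way.
\end{remark}

\section{Splitting the approximation}\label{sec:split}

To split \eqref{eq:ses} it suffices to find $t\colon X\to F$ with $\pi t(x)=zx$ for all
$x$, for then $t$ lands in $P$ and $qt$ is the identity. When $z=y^{n-1}$ such a map
can be written down. The formula below is the classical one behind the Noether
different, which is the tool used in \cite{HP} and \cite[Remark 2.4]{DL}.

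\begin{proof}[Proof of Theorem~\ref{thm:KHP}]
Being MCM, $N$ is free over $S$, so $E=R^\#\otimes_SN$ is free over $R^\#$. Hence the
multiplication map $E\to N$ equals $\pi\theta$ for some $\theta\colon E\to F$, where
$\pi\colon F\to N$ is a minimal free cover. Define an $S$-linear map $s\colon N\to E$ by
\[
s(x)=\frac1n\sum_{i=0}^{n-1}y^i\otimes y^{n-1-i}x.
\]
Since $y^n\in S$, we have $ys(x)-s(yx)=\frac1n(y^n\otimes x-1\otimes y^nx)=0$, so $s$
is $R^\#$-linear. Moreover $\pi\theta s(x)=y^{n-1}x$. Thus $t=\theta s$ splits
\eqref{eq:right} for $k=n-1$.
\end{proof}

\section{An example}\label{sec:eg}

\begin{example}
Let $S=\mathbb C[\![x]\!]$, $f=x^4$ and $n=3$. Setting $x=t^3$ and $y=-t^4$ identifies
$R^\#$ with the $E_6$ curve singularity $\mathbb C[\![t^3,t^4]\!]$. Take $k=1$ and
$N=\mathbb C[\![t]\!]$, with free cover $\pi(a,b,c)=a+bt+ct^2$. The element
$\pi(a,b,c)$ lies in $yN=t^4N$ exactly when $a\in(x^2,y)$ and $b,c\in\fn$. So a right
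$\Sigma_1$-approximation of $N$ is
\[
q\colon(x^2,y)\oplus\fn\oplus\fn\lto N,\qquad q(a,b,c)=\frac{a+bt+ct^2}{y}.
\]
Its source is the module $M_2\oplus N_1^2$ that was obtained from matrix factorizations
in \cite[Section 5]{DL}.
\end{example}

\end{document}
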